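# Entrywise inference for streaming PCA at near-linear sample size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar, Pandey and Sarkar proved entrywise concentration, a central limit theorem and a variance estimate for Oja's algorithm. With $r$ the effective rank, their analysis needs $n\gg r^4$ samples, and the best later entrywise central limit theorem needs $n\gg r^2$. For sub-Gaussian data we show that $n\ge r\cdot\mathrm{polylog}$ suffices. We determine the entrywise Berry–Esseen rate of Oja's algorithm: it is $n^{-1/2}+r/n$ up to logarithms, with a matching lower bound. The previous rate was $n^{-1/8}$. We also give a one-pass algorithm with $O(d)$ memory and $O(nd)$ time. It estimates all entrywise variances at rate $\sqrt{r/n}$, in place of $(\log n)^{-1/2}$, and returns confidence intervals of asymptotically efficient length.

## 1. Setting and previous results

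Let $X,X_1,\dots,X_n$ be i.i.d. centred vectors in $\mathbb R^d$, $d\ge2$. Their covariance $\Sigma$ has eigenvalues $\lambda_1>\lambda_2\ge\cdots$ and top unit eigenvector $v$. Fix $0<\Delta\le\lambda_1-\lambda_2$ and $r\ge\operatorname{tr}\Sigma/\lambda_1$. All our procedures are equivariant under rescaling, so we take $\lambda_1=1$ in statements and proofs. The algorithms do not use this normalisation.

Oja's algorithm with step $\eta=T/(\Delta n)$ returns
$$\hat u=\frac{Bg_0}{\|Bg_0\|},\qquad B=(1+\eta)^{-n}(I+\eta X_nX_n^\top)\cdots(I+\eta X_1X_1^\top),$$
where $g_0\sim N(0,I)$ is independent of the data. Put
$$\bar u=\operatorname{sign}\langle\hat u,v\rangle\,\hat u,\qquad P=I-vv^\top,\qquad \xi=P\bar u .$$
Let $H=I-\Sigma$, let $R$ be its pseudoinverse, and set
$$M=\mathbb E[\langle v,X\rangle^2PXX^\top P],\qquad \Omega=\int_0^\infty e^{-sH}Me^{-sH}ds,\qquad \Gamma=RMR .$$
The matrix $\Gamma$ is the classical asymptotic covariance of the offline sample eigenvector.

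Kumar, Pandey and Sarkar [KPS] take $\Delta=\lambda_1-\lambda_2$ and $T=\alpha\log n$. Their matrix $\mathbb V$ is $\Omega/\Delta$. Their residual $P\hat u$ is $\xi$ times an independent uniform sign, so our upper bounds apply to it as well.

**Previous results.** For this comparison, take $r=\operatorname{tr}\Sigma$ and $\Delta\asymp1$.

* For bounded data, Theorem 1 of [KPS] bounds $|\xi_k|$ by $C\sqrt{\eta\Omega_{kk}\log d}$ plus a remainder, with probability $3/4$. Up to logarithms, the remainder is at least of order $\|Pe_k\|\mathcal M_2^2/n$, where $\mathcal M_2^2=\mathbb E\|XX^\top-\Sigma\|^2\ge(r-1)^2$. At failure probability $\delta$ it carries a factor $\delta^{-3}$. Their sub-Gaussian CLT over rectangles has a term $\mathcal M_2^{1/2}n^{-1/8}$. Their variance estimate has relative error $(\log n)^{-1/2}$.
* Xu and Li [XL] treat subspaces of any rank for sub-Gaussian data. In rank one, their CLT for $\bar u_k-v_k$ requires $n\gg r^2$ and states no rate. Their sample size grows like $\delta^{-2}$.
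* Pham, Rinaldo and Sarkar [PRS] obtain first-order optimal $\ell_2$ bounds for averaged Oja iterates.
* Guan, Jiang and Na [GJN] give intervals from averaged iterates in fixed dimension. They estimate the full covariance matrix at a rate approaching $n^{-1/8}$.
* Offline and for Gaussian data, Koltchinskii, Löffler and Nickl [KLN] attain the covariance $\Gamma/n$ for linear functionals when $r=o(n)$. They also prove that it is the information bound.

The table summarises what is new. Logarithms multiplying powers of $n$ or $r$ are omitted.

| | Best of [KPS], [XL] | This paper |
|---|---|---|
| Sample size for entrywise inference | $r^2$ | $r$ |
| Dependence on $\delta$ for one run | polynomial | polylogarithmic |
| Normal approximation, one entry | $(r^4/n)^{1/8}$ | $n^{-1/2}+r/n$, sharp |
| Normal approximation, rectangles | $(r^4/n)^{1/8}$ | $n^{-1/4}+\sqrt{r/n}$ |
| Error of variance estimate | $(\log n)^{-1/2}$ | $\sqrt{r/n}$ |
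| Interval length / efficient length | $\sqrt{\log n}$ | $1+o(1)$ |

When $n=O(r)$, no estimator of $v$ is uniformly consistent in $\ell_2$ [VL].

## 2. Results

Write $\|a\|_\Lambda^2=a^\top\Lambda a$, and $\|Y\|_p=(\mathbb E\|Y\|^p)^{1/p}$ for a random scalar or vector. The constants $C,C_0,C_1,c_0$ are absolute. Our sub-Gaussian assumption is that of the CLT in [KPS]: for some $K\ge1$,
$$\|\langle a,X\rangle\|_p\le K\sqrt p\,\|a\|_\Sigma\qquad(a\in\mathbb R^d,\ p\ge2).\tag{SG}$$
Put $A_t=X_tX_t^\top-\Sigma$, $h=\eta/(1+\eta)$ and $D=I-hH$. The Hájek projection is
$$\Psi=h\sum_{t=1}^nD^{n-t}PA_tv .$$

### 2.1 Oja's algorithm

**Theorem 1 (concentration).** Let $\delta\in(0,1)$ and $p=\log(20nd/\delta)$. Assume one of the following.

* (SG) holds. Put $\Lambda=\Sigma$ and $\mu=4K^2p^{3/2}$.
* $\|A_1\|\le\mathcal M$ almost surely, with $\mathcal M\ge1$. Put $\Lambda=I$ and $\mu=\mathcal M\sqrt p$, and replace $r$ by $1$.

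Define
$$\varepsilon=\mu\sqrt{\eta r/\Delta+\eta^2n},\qquad \nu(a)^2=\eta\,a^\top\Lambda Ra,\qquad \iota=C\sqrt d\,\delta^{-3/2}e^{-T/2}.$$
If $\varepsilon\le c_0$, then with probability at least $1-\delta$, for all $k$,
$$|\xi_k-\Psi_k|\le C\mu\varepsilon\,\nu(e_k)+\iota\|Pe_k\|,$$
$$|\xi_k|\le C\sqrt{\eta\Omega_{kk}\log(20d/\delta)}+C\mu\varepsilon\,\nu(e_k)+\iota\|Pe_k\|.$$

Here $\varepsilon=\mu\Delta^{-1}\sqrt{T(r+T)/n}$, and $\iota$ is negligible once $T$ is a large multiple of $p$. For Gaussian data $\nu(e_k)^2=2\eta\Omega_{kk}$. The main remainder is then about $\sqrt{r/n}$ times the coordinate's own standard deviation.

**Conventions for Theorems 2–4.** Assume (SG), and fix
$$L\ge\max\{10,\ K,\ 1/\Delta,\ \log(nd)\}.$$
We write $x\lessapprox y$, or $x=\tilde O(y)$, if $|x|\le L^Cy$. We assume
$$n\ge L^{C_0}r,\qquad 100\log(nd)\le T\le100L,$$
where $C_0$ is large and is chosen after all the hidden exponents. "W.h.p." means with probability $1-O(n^{-5})$. Put $\theta=\sqrt{r/n}$.

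**Theorem 2 (sharp normal approximation).** For a unit vector $a\perp v$, let
$$\kappa(a)=\sup_x\Big|\mathbb P\big(\langle a,\xi\rangle\le x\sqrt{\eta\,a^\top\Omega a}\big)-\Phi(x)\Big|.$$

(a) If $M\succeq L^{-1}P\Sigma P$ and $\|a\|_\Sigma\ge n^{-10}$, then $\kappa(a)\lessapprox n^{-1/2}+r/n$.

(b) Take $r=d$. For all $n,d,T,L$ allowed by the conventions, some distribution with $K=1$ and $\Delta\ge1/2$, and some $a$, satisfy the hypotheses of (a) and have $\kappa(a)\gtrapprox n^{-1/2}+r/n$.

(c) Let $J=\{k:\Omega_{kk}\ge L^{-2}(\|Pe_k\|_\Sigma^2+n^{-20})\}$. Uniformly over rectangles in $\mathbb R^J$, the law of $\xi[J]$ is within $\tilde O(n^{-1/4}+\theta)$ of $N(0,\operatorname{Cov}\Psi[J])$.

For the $k$th entry, take $a\propto Pe_k$. The condition on $M$ is the nondegeneracy condition of [XL], and Gaussian data have $M=P\Sigma P$. Part (c) does not need this condition. Its set $J$ contains the set $\{k:\mathbb V_{kk}\ge b\}$ of [KPS] once $L\ge2/b$.

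### 2.2 Efficient intervals in $O(d)$ memory

The algorithm takes $n,\Delta,r,L$ as inputs. Set
$$T=100\log(nd),\quad m=\lfloor n/L\rfloor,\quad N=n-5m,\quad \ell_0=\lceil10^7L^{10}r\rceil .$$

**Step 1 ($4m$ samples).** Run Oja's algorithm with step $T/(\Delta m)$ on three blocks of size $m$, from independent starts. Call the outputs $u,u',u''$. Summing over a fourth block, compute
$$\hat\lambda=\frac1m\sum_t\frac{\langle u,X_t\rangle\langle u',X_t\rangle}{\langle u,u'\rangle}.$$
Put $Q=I-uu^\top$ and $\hat c=|\langle u,u'\rangle\langle u,u''\rangle/\langle u',u''\rangle|^{1/2}$.

For $g\perp u$, define a routine using $\ell$ fresh samples. With $\gamma=T/(\Delta\ell)$ and $y_0=g$, set
$$y_t=y_{t-1}-\gamma\big(\hat\lambda y_{t-1}-QX_t\langle X_t,y_{t-1}\rangle\big),\qquad \mathrm{Solve}_\ell(g)=\gamma\sum_{t=0}^{\ell-1}y_t.\tag{1}$$

**Step 2 (the next $N$ samples, indexed by $\mathcal I$).** Accumulate
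$$\hat g=N^{-1}\sum_{t\in\mathcal I}QX_t\langle X_t,u\rangle.$$
In parallel, cut these samples into blocks of size $2\ell_0+1$, ignoring an incomplete last block. The first sample $X$ of a block gives a probe $q=QX\langle X,u\rangle$.

* Compute $w,w'$ by running $\mathrm{Solve}_{\ell_0}(q)$ on the two remaining halves of the block. Let $\hat\Gamma_k$ be the average of $w_kw'_k$ over blocks.
* Start two vectors at $y_0=y'_0=q$. For each of the $\ell_0$ samples after the probe, a fair coin chooses which vector receives update (1), with $\ell=\ell_0$. The other is unchanged. Let $\hat\Omega_k$ be the average over blocks of $\frac\gamma2\sum_{t<\ell_0}\langle e_k,y_t\rangle\langle e_k,y'_t\rangle$.

**Step 3 (the last $m$ samples).** Return $\hat v=\hat c\,(u+\mathrm{Solve}_m(\hat g))$.

This uses one pass, $O(nd)$ operations and $O(d)$ stored numbers. We do not normalise $\hat v$, since that would shrink its entries and bias them.

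Replacing $u$ by $-u$ negates $\hat v$ and leaves the variance estimates unchanged. The signs of $u',u''$ have no effect. As $v$ is identifiable only up to sign, we state the results with $u,u',u''$ oriented towards $v$. Put
$$\omega_k=\sqrt{\Sigma_{kk}}+n^{-10}.$$

**Theorem 3 (variances).** W.h.p., for all $k$,
$$|\hat\Omega_k-\Omega_{kk}|+|\hat\Gamma_k-\Gamma_{kk}|\lessapprox\omega_k^2\sqrt{r/n}.$$

**Theorem 4 (efficient intervals).** W.h.p., for all $k$,
$$\Big|\hat v_k-v_k-\frac1N\sum_{t\in\mathcal I}\langle Re_k,X_t\rangle\langle v,X_t\rangle\Big|\lessapprox\omega_k\frac{\sqrt r}{n}.\tag{2}$$
Let $J_*=\{k:\Gamma_{kk}\ge L^{-2}\omega_k^2\}$. Put $\mathsf t_k=(N/\hat\Gamma_k)^{1/2}(\hat v_k-v_k)$, or $0$ if this is undefined. For $k\in J_*$,
$$\sup_x|\mathbb P(\mathsf t_k\le x)-\Phi(x)|\lessapprox\sqrt{r/n}.$$
Uniformly over rectangles, $(\mathsf t_k)_{k\in J_*}$ is within $\tilde O(n^{-1/4}+\theta)$ of a centred Gaussian whose covariance is the correlation matrix of $\Gamma$ on $J_*$.

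Thus the intervals $\hat v_k\pm\Phi^{-1}(1-\alpha/2)\sqrt{\hat\Gamma_k/N}$ have coverage $1-\alpha+\tilde O(\theta)$, and Bonferroni quantiles give asymptotic simultaneous coverage. Since $N/n\to1$, their length is asymptotically the efficient offline length.

For Gaussian data, $\eta\Omega_{kk}\ge(T/2)\Gamma_{kk}/n$, so intervals based on Oja's last iterate are longer by a factor of order at least $\sqrt{\log n}$. Also $\Gamma_{kk}\ge\Sigma_{kk}-v_k^2$. So $J_*$ then omits only variables that have negligible variance or are almost perfectly correlated with $\langle v,X\rangle$.

**Credit for the methods.** Our moment bounds for matrix products follow [HNTW]. Contraction in the exterior square is classical [BL], and [PRS] use exterior powers to study $k$-PCA. Lemma 4 adapts Bolthausen's argument [Bo]. The factor $\hat c$ adapts the sample splitting of [KLN]. Step 3 is a Le Cam one-step correction, and (1) is a stochastic Neumann series as in [ABH].

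## 3. Cited tools

**(F1)** [HNTW, Proposition 4.3]. If $U,V$ are random vectors with $\mathbb E[V\mid U]=0$ and $p\ge2$, then $\|U+V\|_p^2\le\|U\|_p^2+(p-1)\|V\|_p^2$. Hence $\|\sum Y_t\|_p^2\le p\sum\|Y_t\|_p^2$ for martingale differences.

**(F2)** [Pi, Theorem 4.1]. For independent centred scalars and $p\ge2$,
$$\Big\|\sum Y_t\Big\|_p\le C\sqrt p\,\Big\|\sum Y_t\Big\|_2+Cp\,\big\|\max|Y_t|\big\|_p .$$

**(F3)** [Bo, Lemma 1]. Let $\operatorname{Kol}(S)=\sup_x|\mathbb P(S\le x)-\Phi(x)|$. If $Z\sim N(0,1)$ is independent of $S$ and $\tau>0$, then $\operatorname{Kol}(S)\le C\operatorname{Kol}(S+\tau Z)+C\tau$.

**(F4)** [CCKK]. Let $S=n^{-1/2}\sum U_t$, where the $U_t$ are independent centred vectors of dimension at most $d$. Suppose $b\ge1$ and, for all $t,k$,
$$\mathbb ES_k^2=1,\qquad \mathbb Ee^{|U_{tk}|/b}\le2,\qquad n^{-1}\sum_t\mathbb EU_{tk}^4\le b^2.$$
Then, over rectangles, $S$ is within $C(b^2\log^5(dn)/n)^{1/4}$ of $N(0,\operatorname{Cov}S)$. By Nazarov's inequality [CCK], moving all faces of a rectangle by $x$ changes its probability under this Gaussian by at most $Cx\sqrt{\log(2d)}$.

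In particular, if $b\lessapprox1$ and $\|S'-S\|_\infty\lessapprox\theta$ w.h.p., then $S'$ is within $\tilde O(n^{-1/4}+\theta)$ of the same Gaussian.

## 4. Proof of Theorem 1

For any $p\ge2$, with $\mu$ defined from $p$ as in Theorem 1, fixed vectors $a,b$ satisfy
$$\sqrt p\,\|a^\top A_1b\|_p\le\mu\|a\|_\Lambda\|b\|,\qquad \sqrt p\,\|A_1b\|_p\le\mu\sqrt r\,\|b\|.\tag{3}$$
This is immediate in the bounded case. Under (SG), it follows from Cauchy–Schwarz, centring, and $\|X\|_{2p}^2\le\sum_k\|\langle e_k,X\rangle\|_{2p}^2\le2pK^2r$.

Lemmas 1–3 hold for every $p\ge2$ with $\varepsilon\le c_0$. We use $\mu\ge\sqrt p$ and $\varepsilon\ge\mu\sqrt\eta$; in particular $\eta\le c_0^2$. The matrices $D,\Lambda,P,R$ commute, and
$$0\preceq D\preceq I,\qquad\|DP\|\le1-h\Delta,\qquad h\sum_{j\ge0}D^{2j}P\preceq R,\qquad P\preceq R.\tag{4}$$

We first study the unnormalised iteration started at $v$:
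$$z_0=v,\qquad z_t=\frac{(I+\eta X_tX_t^\top)z_{t-1}}{1+\eta}=Dz_{t-1}+hA_tz_{t-1}.$$
Since $Dv=v$,
$$z_t-v=h\sum_{j\le t}D^{t-j}A_jz_{j-1}.\tag{5}$$
This is an exact martingale sum. It lets us bound a single coordinate without passing through an $\ell_2$ remainder.

**Lemma 1.** For $t\le n$ and every fixed $a$,
$$\|z_t-v\|_p\le4\varepsilon,\qquad\|\langle a,z_t-v\rangle\|_p\le2\mu\eta\sqrt n\,\|a\|_\Lambda .$$
If $a\perp v$, then $\|\langle a,\Psi\rangle\|_p\le\mu\nu(a)$ and $\|\langle a,z_n-\Psi\rangle\|_p\le4\mu\varepsilon\nu(a)$.

*Proof.* Suppose $\|z_j\|_p\le2$ for $j<t$. Since $A_j$ is independent of $z_{j-1}$, (F1) and (3)–(5) give
$$\|Pz_t\|_p^2\le4\mu^2rh/\Delta,\qquad\|\langle a,z_t-v\rangle\|_p^2\le4\mu^2h^2n\|a\|_\Lambda^2 .$$
Taking $a=v$ gives $\|z_t-v\|_p\le4\varepsilon\le1$, which closes the induction.

For $a\perp v$,
$$\langle a,z_n-\Psi\rangle=h\sum_t(D^{n-t}a)^\top A_t(z_{t-1}-v),\qquad h^2\sum_t\|D^{n-t}a\|_\Lambda^2\le\nu(a)^2 .$$
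Apply (F1) and (3) to this sum and to $\langle a,\Psi\rangle$. ∎

**Lemma 2 (the random start is forgotten).** Outside an event of probability at most $\delta/2$, the inequality $\|z_n-v\|\le1/2$ implies $\big\|\bar u-z_n/\|z_n\|\big\|\le\iota$.

*Proof.* Let $z'_t$ follow the same recursion from $z'_0=g_0$. Put $W_t=z_tz_t'^\top-z'_tz_t^\top$. Antisymmetry gives $X_t^\top W_{t-1}X_t=0$, so
$$(1+\eta)^2W_t=W_{t-1}+\eta(\Sigma W_{t-1}+W_{t-1}\Sigma)+\eta(A_tW_{t-1}+W_{t-1}A_t).$$
In an eigenbasis of $\Sigma$, the diagonal of $W_{t-1}$ vanishes. The first two terms multiply each off-diagonal entry by at most
$$1+\eta(1+\lambda_2)\le(1+\eta)^2(1-h\Delta).$$
The last term is conditionally centred. Applying (3) to each column gives, for small $c_0$,
$$\mathbb E\|W_t\|_F^2\le\big[(1-h\Delta)^2+4h^2\mu^2r\big]\mathbb E\|W_{t-1}\|_F^2\le(1-\eta\Delta)\,\mathbb E\|W_{t-1}\|_F^2 .$$
Since $\mathbb E\|W_0\|_F^2\le2d$, we have $\|W_n\|_F^2\le8de^{-T}/\delta$ with probability at least $1-\delta/4$.

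Condition on data with $\|z_n-v\|\le1/2$. Then $\langle v,z'_n\rangle=\langle B^\top v,g_0\rangle$ is Gaussian with standard deviation at least $\langle v,Bv\rangle\ge1/2$. So $\|z'_n\|\ge\delta/8$ with conditional probability at least $1-\delta/4$.

Finally, $\|W_n\|_F=\sqrt2\,\|z_n\|\|z'_n\|\sin\angle(z_n,z'_n)$. On both events the sine is therefore at most $32\sqrt d\,\delta^{-3/2}e^{-T/2}$. If this bound is below $1/10$, then $\bar u$ is the one of $\pm\hat u$ closer to $z_n/\|z_n\|$, and the claim follows. Otherwise it is trivial for large $C$. ∎

**Lemma 3.** For $a\perp v$, let $\sigma(a)^2=\operatorname{Var}\langle a,\Psi\rangle$. Then
$$-(\eta+e^{-T})\frac{\mu^2}p\nu(a)^2\le\sigma(a)^2-\eta\,a^\top\Omega a\le\eta\frac{\mu^2}p\nu(a)^2 .$$

*Proof.* From $H\Omega+\Omega H=M$ we get $hM=\Omega-D\Omega D+h^2H\Omega H$. Telescoping gives
$$\operatorname{Cov}\Psi=h^2\sum_{j<n}D^jMD^j=h\Omega-hD^n\Omega D^n+h^3\sum_{j<n}D^jH\Omega HD^j .$$
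By (3), $M\preceq(\mu^2/p)\Lambda P$, so $\Omega\preceq(\mu^2/p)\Lambda R$. By (4), the last term is between $0$ and $h^2(\mu^2/p)\Lambda R$, and $D^n\Omega D^n\preceq e^{-T}(\mu^2/p)\Lambda R$. Also $0\le\eta-h\le\eta^2$. These bounds give the claim. ∎

**Proof of Theorem 1.** Let $p_0=\log(20d/\delta)$ and $a=Pe_k$. Write $Y_t$ for the summands of $\Psi_k$. Since $p\ge\log n$,
$$\big\|\max|Y_t|\big\|_{p_0}\le e\max\|Y_t\|_p\le eh\mu\|a\|_\Lambda/\sqrt p\le e\mu\sqrt{\eta/p}\;\nu(a).$$
So (F2) and Lemma 3 give
$$\|\Psi_k\|_{p_0}\le C\sqrt{p_0\eta\Omega_{kk}}+C\mu\varepsilon\nu(e_k).$$
By Markov's inequality and Lemma 1, with probability at least $1-\delta/2$, for all $k$,
$$|\Psi_k|\le e\|\Psi_k\|_{p_0}\le e\mu\nu(e_k),\quad |\langle Pe_k,z_n\rangle-\Psi_k|\le4e\mu\varepsilon\nu(e_k),\quad\|z_n-v\|\le4e\varepsilon .$$
On this event, dividing $\langle Pe_k,z_n\rangle$ by $\|z_n\|$ changes it by at most $C\mu\varepsilon\nu(e_k)$. Lemma 2 now gives both claims. ∎

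## 5. Proof of Theorem 2

From now on $p=10\log(nd)$ and $\Lambda=\Sigma$. Markov's inequality gives $|Y|\le e^2\|Y\|_{p/2}$ except with probability $(nd)^{-10}$. We use it, with union bounds, to turn moment bounds into w.h.p. bounds.

Lemmas 1 and 2 with $\delta=n^{-5}$ give
$$\|z_t-v\|_p\lessapprox\theta,\qquad\|\langle b,z_t-v\rangle\|_p\lessapprox\frac{\|b\|_\Sigma}{\sqrt n},\qquad\Big\|\bar u-\frac{z_n}{\|z_n\|}\Big\|\le n^{-20}\ \text{ w.h.p.}\tag{6}$$

Comparing $\xi$ with $\Psi$ would give only the rate $\sqrt{r/n}$. To reach $r/n$, we apply a martingale CLT directly to (5).

**Lemma 4.** Let $Y_t$ be martingale differences, and write $\mathbb E_{t-1}$ for expectation given the past. Let $\sigma_t$ be constants with $0\le\sigma_t\le\beta\le1/2$ and $\sum\sigma_t^2=1$. Suppose that, almost surely,
$$|\mathbb E_{t-1}Y_t^2-\sigma_t^2|\le\beta\sigma_t^2,\qquad\mathbb E_{t-1}|Y_t|^j\le\beta^{j-2}\sigma_t^2\quad(j=3,5).$$
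Then $\operatorname{Kol}(\sum Y_t)\le C\beta\log(1/\beta)$.

*Proof.* Let $S_t$ be the partial sums and $\kappa=\operatorname{Kol}(S_n)$. Fix $x\in\mathbb R$ and $\tau\in[\beta,1]$. Define
$$\tau_t^2=\tau^2+\sum_{j>t}\sigma_j^2,\qquad f_t(y)=\Phi\Big(\frac{x-y}{\tau_t}\Big),\qquad\chi(y)=\frac1{1+y^2}.$$
Then $f_{t-1}(y)=\mathbb Ef_t(y+\sigma_tZ)$. Also $|\Phi''|+|\Phi'''|\le C\chi$ and $\chi(y+s)\le2(1+s^2)\chi(y)$.

Expand $f_t$ to second order at $S_{t-1}$. For an increment $Y$, the remainder is at most
$$C\tau_t^{-3}\chi\Big(\frac{x-S_{t-1}}{\tau_t}\Big)|Y|^3(1+Y^2/\tau_t^2).$$
Compare the increments $Y_t$ and $\sigma_tZ$. Since $\beta\le\tau_t\le\sqrt2$,
$$|\mathbb Ef_t(S_t)-\mathbb Ef_{t-1}(S_{t-1})|\le C\beta\sigma_t^2\tau_t^{-3}\,\mathbb E\chi\Big(\frac{x-S_{t-1}}{\tau_t}\Big).$$

We have $\mathbb E_{t-1}(S_n-S_{t-1})^2\le2\tau_t^2$. So $|S_n-S_{t-1}|\le2\tau_t$ with conditional probability at least $1/2$, and
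$$\mathbb E\chi\Big(\frac{x-S_{t-1}}{\tau_t}\Big)\le20\,\mathbb E\chi\Big(\frac{x-S_n}{\tau_t}\Big)\le C(\tau_t+\kappa).$$
The last step replaces $S_n$ by $Z$, using that $\chi$ is integrable and has total variation $2$.

Since $\sigma_t^2=\tau_{t-1}^2-\tau_t^2\le\tau_t^2$, comparison with integrals gives
$$\sum\sigma_t^2\tau_t^{-2}\le C\log(2/\tau),\qquad \sum\sigma_t^2\tau_t^{-3}\le C/\tau.$$
Finally, $\mathbb Ef_n(S_n)=\mathbb P(S_n+\tau Z\le x)$ and $|f_0(0)-\Phi(x)|\le C\tau$. Summing over $t$ and using (F3),
$$\kappa\le C_1\big(\tau+\beta\log(2/\tau)+\beta\kappa/\tau\big)$$
with $C_1\ge1$. Take $\tau=2C_1\beta$. If this exceeds $1$, the lemma is trivial. ∎

### Part (a)

Put $\rho=n^{-1/2}+r/n$ and $\sigma=\sigma(a)$. The assumption on $M$ gives $\eta a^\top\Omega a\ge\nu(a)^2/(2L)$. Hence Lemma 3 and (4) give
$$\sigma^2=(1+\tilde O(1/n))\,\eta\,a^\top\Omega a\gtrapprox\|a\|_\Sigma^2/n.\tag{7}$$

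Let $a_t=D^{n-t}a$ and $V_t=\mathbb E[A_1a_ta_t^\top A_1]$. By (3) and the assumption on $M$,
$$\|V_t\|\lessapprox\|a_t\|_\Sigma^2\lessapprox a_t^\top Ma_t=v^\top V_tv .$$
For any $z$,
$$z^\top V_tz-v^\top V_tv=2\langle V_tv,z-v\rangle+(z-v)^\top V_t(z-v).$$
The first term is a fixed linear functional of $z-v$, so (6) bounds it with no factor of $r$. Thus w.h.p., for all $t$,
$$\|z_{t-1}\|\le2,\qquad|z_{t-1}^\top V_tz_{t-1}-v^\top V_tv|\le L^C\rho\,v^\top V_tv.\tag{8}$$

Let $\tilde z_{t-1}=z_{t-1}$ if (8) holds at time $t$, and $\tilde z_{t-1}=v$ otherwise. This choice depends only on the past. Define
$$Y_t=h\,a_t^\top A_t\tilde z_{t-1}/\sigma,\qquad\sigma_t^2=h^2v^\top V_tv/\sigma^2 .$$
Then $\sum\sigma_t^2=1$, and $\sigma_t\lessapprox n^{-1/2}$ by (7). By (3), $\mathbb E_{t-1}|Y_t|^j\lessapprox\sigma_t^j$ for $j=3,5$. By construction, $|\mathbb E_{t-1}Y_t^2-\sigma_t^2|\lessapprox\rho\sigma_t^2$. Lemma 4 gives $\operatorname{Kol}(\sum Y_t)\lessapprox\rho$.

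W.h.p., $\sum Y_t=\langle a,z_n\rangle/\sigma=\tilde O(1)$, and
$$\|z_n\|^2-1=2\langle v,z_n-v\rangle+\|z_n-v\|^2=\tilde O(\rho).$$
By (6) and (7), the variable $U=\langle a,\xi\rangle/\sqrt{\eta a^\top\Omega a}$ therefore differs from $\sum Y_t$ by $\tilde O(\rho)$ w.h.p. Since $\Phi$ is Lipschitz, (a) follows. ∎

### Part (b)

In both examples $v=e_1$, $a=e_2$, $\Delta$ is the true gap, and $a^\top\Omega a\asymp1$. We have $|U|\lessapprox1$ w.h.p. and $|U|\lessapprox\sqrt n$ always. Integrating tail probabilities gives
$$|\mathbb EU|+|\mathbb EU^2-1|\lessapprox\kappa(a)+n^{-2}.\tag{9}$$

*The term $n^{-1/2}$.* Let $X$ be uniform on the four points $\pm(2,-2)/\sqrt{10}$ and $\pm(4,1)/\sqrt{10}$, padded with zeros. Then $\Sigma=\operatorname{diag}(1,\frac14,0,\dots,0)$, (SG) holds with $K=1$, and $M_{22}=0.16$. Moreover,
$$\mathbb E[(v^\top A_1v)(a^\top A_1v)]=0.24 .$$
Put $x_t=\mathbb E[\langle v,z_t\rangle\langle a,z_t\rangle]$. The recursion for $z_t$, together with (6) for $r=5/4$, gives
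$$x_t=(1-h\Delta)x_{t-1}+h^2\big(0.24+\tilde O(n^{-1/2})\big),\qquad x_0=0.$$
Hence $x_n\ge0.1h\ge1/n$. For every $z\ne0$,
$$\Big|\frac{\langle a,z\rangle}{\|z\|}-\langle a,z\rangle\big(2-\langle v,z\rangle\big)\Big|\le C\|z-v\|^3 .$$
This is Taylor's formula when $\|z-v\|\le1/2$, and is trivial otherwise. Since $\mathbb E\langle a,z_n\rangle=0$, we obtain $\mathbb E\langle a,\xi\rangle=-x_n+\tilde O(n^{-3/2})$. Thus $|\mathbb EU|\gtrapprox n^{-1/2}$, and (9) gives $\kappa(a)\gtrapprox n^{-1/2}$.

*The term $d/n$.* Let $X\sim N(0,\operatorname{diag}(1,\frac12,\dots,\frac12))$, so that $\Omega=P/2$. Put $x_*=(d-1)\eta/2$; then $d/n\le x_*\le1/2$. By rotational symmetry, $\mathbb EU^2=\mathbb E\|\xi\|^2/x_*$. The Gaussian fourth-moment formula gives
$$\mathbb E\|PA_1z\|^2=\tfrac{d-1}2\big(\langle v,z\rangle^2+\tfrac12\|Pz\|^2\big)+\tfrac14\|Pz\|^2 .$$
By (5) and (6), $\mathbb E\langle v,z_t\rangle^2=1+\tilde O(1/n)$. So $x_t=\mathbb E\|Pz_t\|^2$ satisfies
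$$x_t\le\big(1-h+h^2/2+hx_*/2\big)x_{t-1}+hx_*\big(1+\tilde O(1/n)\big).$$
It follows that $x_n\le(1+\tilde O(1/n))\,x_*/(1-x_*/2)$.

W.h.p., $\langle v,z_n\rangle^2=1+\tilde O(n^{-1/2})$. By (6) and Jensen's inequality for the concave function $x/(1+x)$,
$$\mathbb E\|\xi\|^2\le\big(1+\tilde O(n^{-1/2})\big)\frac{x_n}{1+x_n}+O(n^{-5})\le\big(1+\tilde O(n^{-1/2})\big)\frac{x_*}{1+x_*/2}.$$
Therefore $1-\mathbb EU^2\ge d/(3n)-\tilde O(n^{-1/2})$.

If $d\ge L^{C_1}\sqrt n$ for a large $C_1$, this example and (9) prove (b). Otherwise $d/n\lessapprox n^{-1/2}$, and the first example proves it. ∎

### Part (c)

We have $\nu(e_k)^2\le\eta\|Pe_k\|_\Sigma^2/\Delta$. For $k\in J$, Lemma 3 therefore gives
$$\operatorname{Var}\Psi_k\gtrapprox(\|Pe_k\|_\Sigma^2+n^{-20})/n .$$
Divide each coordinate by $\sqrt{\operatorname{Var}\Psi_k}$. By (SG), the summands of $\Psi[J]$ then have coordinates with sub-exponential norm $\tilde O(n^{-1/2})$. By Theorem 1 with $\delta=n^{-5}$, the standardised $\xi[J]$ and $\Psi[J]$ differ by $\tilde O(\theta)$ in sup norm w.h.p. Apply (F4). ∎

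## 6. Proofs of Theorems 3 and 4

### 6.1 The pilot estimates

**Lemma 5.** Let $c=\langle u,v\rangle$. W.h.p., for all $k$,
$$\|u-v\|\lessapprox\theta,\quad|u_k-v_k|\lessapprox\theta\omega_k,\quad|\hat\lambda-1|\lessapprox n^{-1/2},\quad|\hat c/c-1|\lessapprox\theta/\sqrt n .$$

*Proof.* Since $m\ge n/(2L)$, (6) holds for each of the three runs. The first two claims follow, using $|v_k|\le\sqrt{\Sigma_{kk}}$.

Let $c'=\langle u',v\rangle$. Condition on $u'$ and apply (6) to the first run, with $b=Pu'$ and with $b=\Sigma Pu'$. Both vectors are orthogonal to $v$ and w.h.p. have norm $\tilde O(\theta)$. This gives
$$\langle u,u'\rangle=cc'+\tilde O(\theta/\sqrt n),\qquad u^\top\Sigma u'=cc'+\tilde O(\theta/\sqrt n).$$
The first estimate also holds for the other two pairs, which proves the claim on $\hat c$. By (F1) and (3), the fourth block estimates $u^\top\Sigma u'$ with error $\tilde O(m^{-1/2})$. This proves the claim on $\hat\lambda$. ∎

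Condition on an outcome of Step 1 that satisfies Lemma 5. Define
$$H_u=\hat\lambda I-Q\Sigma Q,\qquad G=H_u^{-1}Q .$$
For a unit vector $b\perp u$, we have $b^\top\Sigma b\le\lambda_2+\langle b,v-u\rangle^2$. So the spectrum of $H_u$ lies in $[\Delta/2,2]$. Also $H_u$ commutes with $Q$, so $G$ is symmetric.

**Lemma 6.** For every function $f$ on $[\Delta/2,2]$,
$$\|f(H_u)Qe_k\|_\Sigma\lessapprox\omega_k\sup|f| .$$
Moreover, for $s\ge0$,
$$\|e^{-sH_u}Qe_k-e^{-sH}Pe_k\|_\Sigma\lessapprox\theta\omega_k(1+s)e^{-s\Delta/2},\qquad\|(G-R)e_k\|_\Sigma\lessapprox\theta\omega_k .$$

*Proof.* We have $\|Pe_k\|_\Sigma\le\omega_k$ and $\|(Q-P)e_k\|=\|v_kv-u_ku\|\lessapprox\theta\omega_k$. Put
$$F_u=\hat\lambda I-\Sigma^{1/2}Q\Sigma^{1/2},\qquad F=I-\Sigma^{1/2}P\Sigma^{1/2}.$$
Both have spectrum in $[\Delta/2,2]$, and $\|F_u-F\|\lessapprox\theta$. From $\Sigma^{1/2}QH_u=F_u\Sigma^{1/2}Q$ we get
$$\Sigma^{1/2}f(H_u)Q=f(F_u)\Sigma^{1/2}Q.$$
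This proves the first claim.

Likewise $\Sigma^{1/2}e^{-sH}P=e^{-sF}\Sigma^{1/2}P$. Duhamel's formula gives $\|e^{-sF_u}-e^{-sF}\|\le se^{-s\Delta/2}\|F_u-F\|$, which proves the second claim. Integrating it over $s$ proves the third. ∎

### 6.2 The solver

**Lemma 7.** Fix $g\perp u$ and $\ell_0\le\ell\le n$. Let $w=\mathrm{Solve}_\ell(g)$. For all $k$ and $t\le\ell$,
$$\|\langle e_k,w-Gg\rangle\|_p+\|\langle e_k,y_t-(I-\gamma H_u)^tg\rangle\|_p\lessapprox\omega_k\|g\|/\sqrt\ell .$$
Also $\|\mathbb Ew-Gg\|\lessapprox n^{-25}\|g\|$.

*Proof.* The iterates stay in $u^\perp$, so (1) reads
$$y_t=(I-\gamma H_u)y_{t-1}+\gamma QA_ty_{t-1}.$$
Since $\mu^2\le16000L^7$ and $\gamma\le100L^2/\ell_0$, we have $\gamma\mu^2r\le\Delta/4$. By (F1) and (3),
$$\|y_t\|_p^2\le\big[(1-\gamma\Delta/2)^2+\gamma^2\mu^2r\big]\|y_{t-1}\|_p^2\le(1-\gamma\Delta/2)\|y_{t-1}\|_p^2 .$$
Hence $\|y_\ell\|_p\le n^{-25}\|g\|$ and $\gamma^2\sum_t\|y_t\|_p^2\lessapprox\|g\|^2/\ell$.

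Summing the recursion, and unrolling it, give respectively
$$w-Gg=-Gy_\ell+\gamma\sum_{j\le\ell}GA_jy_{j-1},$$
$$y_t-(I-\gamma H_u)^tg=\gamma\sum_{j\le t}(I-\gamma H_u)^{t-j}QA_jy_{j-1}.$$
Both sums are martingale sums. Apply (F1), (3) and Lemma 6 to their $k$th coordinates. The term $Gy_\ell$ is negligible because $\omega_k\ge n^{-10}$. Taking expectations in the first identity gives the last claim. ∎

### 6.3 Proof of Theorem 3

Given Step 1, the blocks are i.i.d., and there are $\gtrapprox n/r$ of them. By (F1), it suffices to show that each block statistic has $L^{p/2}$ norm $\tilde O(\omega_k^2)$ and bias $\tilde O(\theta\omega_k^2)$.

*Moments.* By (SG), $\|q\|_p\lessapprox\sqrt r\le\sqrt{\ell_0}$. Also
$$\langle e_k,f(H_u)q\rangle=\langle f(H_u)Qe_k,X\rangle\langle u,X\rangle.\tag{10}$$
By Lemma 6, this has $L^p$ norm $\tilde O(\omega_k\sup|f|)$. Applying Lemma 7 conditionally on $q$ gives $\|w_k\|_p\lessapprox\omega_k$.

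Given the coins, each of $y_t,y'_t$ is an iterate of (1) started at $q$. So its $k$th coordinate satisfies the same bound. Since $\gamma\ell_0\lessapprox1$, Cauchy–Schwarz gives both moment bounds.

*Bias of $\hat\Gamma_k$.* Given $q$, the vectors $w,w'$ are independent. Lemma 7 gives
$$\mathbb Ew_kw'_k=\mathbb E\big[\langle Ge_k,X\rangle^2\langle u,X\rangle^2\big]+\tilde O(rn^{-25}).$$
By (SG) and Lemmas 5 and 6, the variables $\langle Ge_k,X\rangle\langle u,X\rangle$ and $\langle Re_k,X\rangle\langle v,X\rangle$ have $L^2$ norms $\tilde O(\omega_k)$ and $L^2$ distance $\tilde O(\theta\omega_k)$. The latter has second moment $\Gamma_{kk}$. Since $rn^{-25}\le\theta\omega_k^2$, the bias is $\tilde O(\theta\omega_k^2)$.

*Bias of $\hat\Omega_k$.* Let $\mathcal LW=H_uW+WH_u$. This operator is self-adjoint for the Frobenius inner product, with spectrum in $[\Delta,4]$. Put $W_t=\mathbb E[y_ty_t'^\top\mid q]$. Only one vector moves at each step, so the recursion has no term in $\gamma^2$:
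$$W_t=W_{t-1}-\tfrac\gamma2\mathcal LW_{t-1}.$$
Consequently $\|W_{\ell_0}\|_F\le e^{-T/2}\|q\|^2$, and
$$\frac\gamma2\sum_{t<\ell_0}W_t=\int_0^\infty e^{-sH_u}qq^\top e^{-sH_u}ds-\mathcal L^{-1}W_{\ell_0}.$$
By (10), up to $\tilde O(rn^{-50})$ the block statistic has mean
$$\int_0^\infty\mathbb E\big[\langle e^{-sH_u}Qe_k,X\rangle^2\langle u,X\rangle^2\big]ds .$$
The same integral with $H,P,v$ in place of $H_u,Q,u$ is $\Omega_{kk}$. By the preceding $L^2$ argument and Lemma 6, the integrands differ by $\tilde O(\theta\omega_k^2(1+s)e^{-s\Delta})$. Integrating completes the proof. ∎

### 6.4 Proof of Theorem 4

Let $x=v/c-u$. Then $x\perp u$, and Lemma 5 gives $\|x\|\lessapprox\theta$ and $|x_k|\lessapprox\theta\omega_k$. Applying $Q$ to $\Sigma(u+x)=u+x$ gives the exact identity
$$Q\Sigma u=H_ux+(1-\hat\lambda)x .$$
Let $\bar A=N^{-1}\sum_{t\in\mathcal I}A_t$, so that $\hat g=Q\Sigma u+Q\bar Au$. Then
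$$u+\mathrm{Solve}_m(\hat g)=\frac vc+R\bar Av+(1-\hat\lambda)Gx+(G\bar Au-R\bar Av)+(\mathrm{Solve}_m(\hat g)-G\hat g).\tag{11}$$
We show that w.h.p. each of the last three terms has $k$th coordinate $\tilde O(\theta\omega_k/\sqrt n)$.

1. From $GH_ux=x$ we get $\hat\lambda(Gx)_k=x_k+\langle Ge_k,\Sigma x\rangle$. The last inner product is at most $\|Ge_k\|_\Sigma\|x\|\lessapprox\theta\omega_k$ in absolute value. Now use $|1-\hat\lambda|\lessapprox n^{-1/2}$.
2. The $k$th coordinate of the next term is $((G-R)e_k)^\top\bar Au+(Re_k)^\top\bar A(u-v)$. The matrix $\bar A$ is independent of Step 1. Apply (F1), (3) and Lemmas 5 and 6.
3. By (F1) and (3), $\|\bar Au\|\lessapprox\theta$ w.h.p., so $\|\hat g\|\lessapprox\theta$. Step 3 uses fresh samples. Apply Lemma 7 with $\ell=m$, conditionally on $\hat g$.

Multiply (11) by $\hat c$. Lemma 5 gives $|(\hat c/c-1)v_k|\lessapprox\theta\omega_k/\sqrt n$ and $|\hat c-1|\lessapprox\theta$. Also $|(R\bar Av)_k|\lessapprox\omega_k/\sqrt n$ w.h.p. Since $R\Sigma v=0$, the coordinate $(R\bar Av)_k$ is the average appearing in (2). This proves (2).

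For $k\in J_*$, put $S_k=(N/\Gamma_{kk})^{1/2}(R\bar Av)_k$. This is a normalised sum of i.i.d. centred variables with unit variance and sub-exponential norm $\tilde O(1)$. W.h.p., $\max_{k\in J_*}|S_k|\lessapprox1$, and Theorem 3 gives $\hat\Gamma_k/\Gamma_{kk}=1+\tilde O(\theta)$. With (2), this yields
$$\max_{k\in J_*}|\mathsf t_k-S_k|\lessapprox\theta\quad\text{w.h.p.}$$
The classical Berry–Esseen theorem gives the scalar claim, and (F4) gives the joint claim. ∎

## 7. Scope

We treat the leading eigenvector only, whereas [XL] and [PRS] treat subspaces. Theorems 2–4 assume sub-Gaussian data, whereas the variance estimate of [KPS] needs only four moments. The constants and powers of $L$ are chosen for the proofs and are not optimised. We do not claim that the rates over rectangles are sharp. Their $n^{-1/4}$ term comes only from (F4), and sharper bounds for independent sums, such as [CCKK2] and [LM], can replace it wherever their hypotheses hold.
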